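\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Maximal Matter-Antimatter Asymmetry from Boosted Majorana Fermions\\ in Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the helicity dependent dispersion relation of weave states can make a heavy Majorana neutrino a maximally efficient source of lepton number. The asymmetry per decay is found exactly in the mass, the momentum and the quantum gravity correction. It grows with the boost and approaches unity for both helicities, with one neutrino and no $CP$ violating phase. If the neutrino is produced in inflaton decay, the observed baryon asymmetry follows at a reheating temperature of $5$ TeV, six orders of magnitude below that of the equilibrium weave state scenario. With the correction confined to gauge singlets, the coefficient induced for ordinary leptons is about $3\times10^{-36}$ GeV$^{-1}$, well below the cosmic ray limit which excludes the equilibrium scenario.
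\end{abstract}

\maketitle

\section{Introduction}

If spacetime is discrete at the Planck length $l_P$, some trace of this structure may survive in the propagation of matter. In Loop Quantum Gravity the question has been approached through weave states, which look like smooth space above a length ${\cal L}\gg l_P$ \cite{weave}. Helicity dependent corrections were obtained in this way for photons \cite{gambini}, and for massive Majorana fermions by Alfaro, Morales-T\'ecotl and Urrutia (AMU) \cite{amu}. When ${\cal L}$ follows the wavelength of the fermion, the correction of interest is (we set $c=\hbar=1$)
\begin{equation}\label{intro}
E_\pm\simeq p\pm\eta\,p^2\,,
\end{equation}
with $\eta$ proportional to $l_P$. In effective field theory this is a $CPT$ odd operator of dimension five \cite{mp}.

A violation of $CPT$ can separate matter from antimatter in thermal equilibrium \cite{cpt}. Lambiase and Singh \cite{ls} applied Eq.~(\ref{intro}) to massless neutrinos and estimated an asymmetry of the observed size at temperatures of $10^{10}$--$10^{11}$ GeV. They left open the inclusion of the mass and of Standard Model interactions. Bolokhov and Pospelov \cite{bp} solved the kinetic equations with lepton number violation and sphalerons. They found that the asymmetry freezes out at $10^{12}$--$10^{14}$ GeV, and that ordinary leptons need $\eta\simeq9\times10^{-25}$ GeV$^{-1}$ for hierarchical neutrino masses. Cosmic rays require $|\eta|<10^{-33}$ GeV$^{-1}$ \cite{gm,bp}. They concluded that dimension five operators work only with fine tuning. This included $CPT$ violation in the heavy neutrino sector, which loops transmit to charged leptons \cite{mocioiu}.

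The work closest to ours is that of de Cesare, Bossingham, Mavromatos and Sarkar \cite{dms,bms}. They showed that one Majorana neutrino in an axial background has a decay asymmetry at tree level. A rolling majoron has related effects \cite{majoron}. In these scenarios the neutrinos are thermal and the background is a small perturbation of dimension three, which must die away afterwards.

In this letter we keep $\eta$ constant, restore the mass $M$, and consider neutrinos with momentum far above $M$. The expansion parameter is then $\eta p^3/M^2$, which can be large although $\eta p$ is tiny. One helicity decays at once, almost always into a lepton. The other is stable until the expansion of the Universe slows it to a threshold, and there it decays into a lepton as well. We derive these statements, solve the resulting kinetic equation, and compute the Lorentz violation passed on to ordinary particles. To our knowledge this is the first mechanism in which a constant term (\ref{intro}) gives the observed asymmetry and respects the cosmic ray limits without cancellations among coefficients.

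\section{Lepton Asymmetry of Massive Fermions in AMU formalism}

Let $N$ be a right-handed gauge singlet, $N^c=-i\sigma_2N^*$, and ${\bf p}=-i\nabla$. In the cosmic frame we take
\begin{equation}\label{action}
S=\int d^4x\Big\{N^\dagger\big(i\partial_t-{\boldsymbol\sigma}\cdot{\bf p}-\lambda\big)N
-\Big[\frac M2N^\dagger N^c+y_\alpha\,\ell_\alpha^\dagger\tilde\Phi N+{\rm h.c.}\Big]\Big\}\,,
\end{equation}
where $\ell_\alpha$ and $\Phi$ are the lepton and Higgs doublets, and $y^2\equiv\sum_\alpha|y_\alpha|^2$. As in Ref.~\cite{ls}, we drop terms of order $l_P^2$ and use the mobile scale ${\cal L}=1/p$, so that
\begin{equation}
\lambda=\kappa_5\frac{l_P}{2{\cal L}^2}=\eta\,p^2\,,\qquad \eta=\frac{\kappa_5\,l_P}{2}\,.
\end{equation}
We assume that only singlets carry this term at tree level, and we check its radiative stability below. Reversing the sign of $\lambda$ exchanges the two helicities, and leptons with antileptons. We therefore write all formulae for $\lambda>0$. A positive baryon number corresponds to $\kappa_5<0$.

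Of Sakharov's conditions \cite{sakharov}, the violation of $B-L$ is supplied by $M$ and that of $CP$ by $\lambda$. The departure from equilibrium will come from producing $N$ in inflaton decay \cite{nonthermal}. In Lorentz invariant models of this type the asymmetry per decay is a loop effect. For hierarchical singlets it is at most about $10^{-10}M/(10^6\,{\rm GeV})$ \cite{di}, and it can be raised to order one by a resonance between nearly degenerate singlets \cite{resonant}. Low reheating temperatures in such models are studied in Ref.~\cite{lowtr}. Here neither a loop nor a second singlet is needed.

\medskip
\noindent{\it Decay rates.} For helicity $h=\pm1$, the free equations for $(N,N^c)$ have the Hamiltonian and energy
\begin{equation}\label{ham}
\begin{pmatrix}hp+\lambda&M\\ M&-hp-\lambda\end{pmatrix},\qquad E_h^2=M^2+(p+h\lambda)^2\,.
\end{equation}
For $M\to0$ and to first order in $\lambda$ this is the relation used in Ref.~\cite{ls}. The positive energy eigenvector $(u,v)$, normalized to $2E_h$, has
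\begin{equation}\label{uv}
|u|^2=E_h+hp+\lambda\,,\qquad |v|^2=E_h-hp-\lambda\,.
\end{equation}
The decay products are Lorentz invariant, so a decay requires
\begin{equation}
Q_h^2\equiv E_h^2-p^2=M^2+2h\lambda p+\lambda^2>0\,.
\end{equation}

The amplitude for $N\to\ell\Phi$ is $y_\alpha u\,\psi^\dagger(q)\chi_h$. Here $\chi_h$ is the unit helicity spinor, and the lepton spinor obeys $\psi\psi^\dagger=q^0-{\boldsymbol\sigma}\cdot{\bf q}$. The integral of $q^\mu$ over massless two body phase space is $(E_h,{\bf p})/16\pi$. For $N\to\bar\ell\bar\Phi$ one replaces $u$ by $v$ and reverses the sign of ${\boldsymbol\sigma}$. Summing over the two doublet components and dividing by $2E_h$, we obtain for $Q_h^2>0$
\begin{align}
\Gamma_h&=\frac{y^2}{16\pi E_h}\,(E_h+hp+\lambda)(E_h-hp)\,,\label{G}\\
\bar\Gamma_h&=\frac{y^2}{16\pi E_h}\,(E_h-hp-\lambda)(E_h+hp)\,.\label{Gbar}
\end{align}
For $\lambda=0$ their sum is the usual $y^2M^2/8\pi E$. The two products in these equations equal $Q_h^2+\lambda(E_h-hp)$ and $Q_h^2-\lambda(E_h+hp)$. Hence
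\begin{equation}\label{eps}
\Gamma_h-\bar\Gamma_h=\frac{y^2\lambda}{8\pi}\equiv\gamma\,,\qquad
\epsilon_h\equiv\frac{\Gamma_h-\bar\Gamma_h}{\Gamma_h+\bar\Gamma_h}
=\frac{\lambda E_h}{M^2+\lambda^2+h\lambda p}\,.
\end{equation}
The difference of the rates depends on neither mass nor helicity, so the two helicities never cancel. No expansion in $\lambda$, $M$ or $p$ has been made.\footnote{At rest $\epsilon_h=\lambda/E$, which is just the difference of the weights (\ref{uv}). The rest frame estimate of Refs.~\cite{dms,bms} is twice this at first order.}

At leading order in $y$, this value of $\epsilon_h$ holds in vacuum to all orders in the Standard Model couplings. Indeed, $N$ couples to the gauge invariant left-handed spinor $y_\alpha^*\tilde\Phi^\dagger\ell_\alpha$. By Lorentz invariance, the sum over the states which this operator creates is a function of $Q_h^2$ times $E_h-{\boldsymbol\sigma}\cdot{\bf p}$. By $CPT$ invariance of the Standard Model, the conjugate states give the same function. The two sets have opposite $B-L$ and do not interfere. Radiative corrections thus multiply Eqs.~(\ref{G}) and (\ref{Gbar}) by a common factor.

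We now specialize to $p\gg M,\lambda$ and define
\begin{equation}
x=\frac{2\lambda p}{M^2}=\Big(\frac p{p_c}\Big)^3\,,\qquad p_c=\Big(\frac{M^2}{2\eta}\Big)^{1/3}.
\end{equation}
Up to corrections of order $M^2/p^2$ and $\lambda/p$,
\begin{equation}\label{epsx}
Q_\pm^2=M^2(1\pm x)\,,\qquad \epsilon_+=\frac{x}{2+x}\,,\qquad \epsilon_-=\frac{x}{2-x}\quad(x<1)\,.
\end{equation}
Thresholds at the scale $p_c$ are familiar from tests of Lorentz invariance \cite{threshold}. What matters here is the lepton number released near this one. For $x\gg1$ the state $N_+$ has $\epsilon_+\to1$. For $x>1$ the state $N_-$ has spacelike momentum and cannot decay into Standard Model particles. When redshift brings it to $E_-=p$, Eq.~(\ref{Gbar}) vanishes, while Eq.~(\ref{G}) gives the finite rate $\Gamma_-=\gamma$. The channel which opens is therefore purely leptonic, and $\epsilon_-=1$ exactly.

If every allowed decay is fast, unpolarized singlets born at $x=x_0$ release on average
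\begin{equation}\label{prompt}
\epsilon_\infty(x_0)=\frac{2x_0}{4-x_0^2}\quad(x_0\le1)\,,\qquad
\epsilon_\infty(x_0)=\frac{1+x_0}{2+x_0}\quad(x_0\ge1)
\end{equation}
units of lepton number each. This is at least $2/3$ for all $x_0\ge1$, and it tends to the largest possible value, one.

\medskip
\noindent{\it Evolution in the expanding Universe.} We next drop the assumption that decays are fast. We take $M\gg T$, so that the collision term contains only the vacuum decays; the neglected processes are estimated at the end of this section. Helicity is conserved and $p\propto1/a$, so $d\ln x=-3H\,dt$. Decays begin at $x_+=x_0$ for $N_+$ and at $x_-=\min(x_0,1)$ for $N_-$. The total rate is $\gamma/\epsilon_h$, and so the survival probability is
\begin{equation}\label{P}
P_h(x)=\exp\Big[-\int_x^{x_h}\frac{dx'}{x'}\frac{K(x')}{\epsilon_h(x')}\Big]\,,\qquad K\equiv\frac{\gamma}{3H}\,.
\end{equation}
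Let $x_s$ be the value of $x$ when sphalerons decouple, at $T_s\simeq132$ GeV \cite{sph}. If $x_s<x_h$, the mean lepton number released by that time is
\begin{equation}\label{A}
A_h=\int_{x_s}^{x_h}\frac{dx}{x}\,KP_h
=\epsilon_h(x_h)-\epsilon_h(x_s)P_h(x_s)-\int_{x_s}^{x_h}dx\,\epsilon_h'P_h\,,
\end{equation}
and otherwise it is zero. The second form follows from $KP_h/x=\epsilon_hP_h'$ by partial integration.

Since $\epsilon_h'>0$, three properties hold for any expansion history.
\begin{enumerate}
\item[(i)] $0\le A_h\le\epsilon_h(x_h)$, and the upper value is reached as $K\to\infty$.
\item[(ii)] Raising $K(x)$ anywhere lowers $P_h$, and so by the second form it raises $A_h$.
\item[(iii)] $A_h[\theta K]\ge\theta A_h[K]$ for constant $0<\theta\le1$. This follows from the first form, because lowering $K$ raises $P_h$.
\end{enumerate}

In a radiation dominated Universe both $\gamma$ and $H$ scale as $a^{-2}$, and $K$ is constant. With $1/\epsilon_h=2/x+h$ and $r=x_h/x$, Eqs.~(\ref{P}) and (\ref{A}) give the exact solution
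\begin{equation}\label{exact}
A_h(K)=K\int_1^{x_h/x_s}dr\;r^{-1-hK}\,e^{-2K(r-1)/x_h}\,.
\end{equation}
For $K=1$, $x_0\geq1$ and $x_s\to0$ it reduces to
\begin{equation}\label{K1}
A_-=\frac12\,,\qquad A_+=1-z\,e^zE_1(z)\,,\qquad z=\frac2{x_0}\,,
\end{equation}
where $E_1$ is the exponential integral. The asymmetry is thus of order one even when decays are no faster than the expansion.

\medskip
\noindent{\it Baryon asymmetry.} Let the inflaton oscillate in a quadratic minimum with mass $m_\phi\gg M$ and width $\Gamma_\phi$, and let it decay into $NN$ with branching ratio $b$. The singlets are born with $p_0=m_\phi/2$, in both helicities equally up to terms of order $\lambda/p_0$. We do not assume that reheating is instantaneous. Put $\tau=\Gamma_\phi t$ and
\begin{equation}
\bar a=\int_0^\infty d\tau\,e^{-\tau}a(\tau)\,.
\end{equation}
All decay products, including $N$, redshift as radiation. If ${\cal N}$ is the initial comoving number of inflatons, then $d(\rho_ra^4)/d\tau=m_\phi{\cal N}e^{-\tau}a$, and $\rho_ra^4\to m_\phi{\cal N}\bar a$ at late times. We define the reheating temperature $T_R$ by $aT\to\bar aT_R$. The number of inflatons per unit of final entropy is then exactly $3T_R/4m_\phi$. With the sphaleron factor $28/79$ \cite{ht},
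\begin{equation}\label{YB}
\frac{n_B}{s}=\frac{42}{79}\,b\,\bar\epsilon\,\frac{T_R}{m_\phi}\,,\qquad
\bar\epsilon=\int_0^\infty d\tau\,e^{-\tau}\,\frac{A_++A_-}{2}\,,
\end{equation}
where $A_\pm$ refer to a singlet born at time $\tau$. The expansion history, and hence $\bar\epsilon$, does not depend on $b$.

To bound $\bar\epsilon$, note that the total energy density obeys $d(\rho a^4)/dt=H\rho_\phi a^4\ge0$. Therefore, at all times,
\begin{equation}
H\le H_R\,(\bar a/a)^2\,,\qquad H_R=1.66\,g_*^{1/2}\,l_PT_R^2\,,
\end{equation}
with $g_*=106.75$. The function $a(\tau)$ is concave, so Jensen's inequality gives $\bar a\le a(1)$. The pressure is non-negative, so $H\le2/(3t)$, and $a(\tau)\ge\tau^{2/3}a(1)$ for $\tau\le1$. A singlet born at $\tau$ has $\gamma=\gamma(p_0)\,a(\tau)^2/a^2$. Along its whole trajectory it therefore has
\begin{equation}\label{Kbound}
K\ge K_R\min(1,\tau^{4/3})\,,\qquad K_R=\frac{y^2\eta\,p_0^2}{24\pi H_R}\,.
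\end{equation}
Properties (i)--(iii) now give
\begin{equation}\label{main}
\int_0^\infty d\tau\,e^{-\tau}\min(1,\tau^{4/3})\,\frac{A_+(K_R)+A_-(K_R)}{2}\;\le\;\bar\epsilon\;\le\;\epsilon_\infty(x_0)\,,
\end{equation}
with $A_h(K_R)$ taken from Eq.~(\ref{exact}).

Equations (\ref{A}) and (\ref{Kbound}) also show that the upper value is attained as $K_R\to\infty$, provided $T_R\gg T_s\max(1,x_0^{1/3})$. For large $x_0$ the observed $n_B/s=8.7\times10^{-11}$ \cite{planck} then needs only $T_R/m_\phi=1.6\times10^{-10}$. No mechanism in which an inflaton yields two singlets, each releasing at most one unit of lepton number, can work with a smaller ratio.

For a definite example we choose
\begin{equation}\label{bench}
m_\phi=10^{13}\,{\rm GeV}\,,\qquad T_R=5\,{\rm TeV}\,,\qquad x_0=27\,,\qquad K_R=1\,.
\end{equation}
We first check that the sphaleron cutoff is harmless. Concavity implies $a(\tau')\ge a(\tau)\min(1,\tau'/\tau)$, and hence $a(\tau)\le\bar a\,\tau/(1-e^{-\tau})$. Sphalerons decouple at $a=\bar aT_R/T_s\simeq38\,\bar a$. Every singlet born at $\tau\le5$ thus has $x_s<0.07$, and the cutoff changes Eq.~(\ref{K1}) by less than $e^{-26}$.

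That equation gives $A_+=0.833$ and $A_-=1/2$. The weight in Eq.~(\ref{main}), integrated up to $\tau=5$, is $0.218+e^{-1}-e^{-5}=0.579$. We find $0.38<\bar\epsilon<0.97$, and
\begin{equation}\label{result}
1.0\times10^{-10}\,b\;<\;\frac{n_B}{s}\;<\;2.6\times10^{-10}\,b\,.
\end{equation}
The observed value is therefore obtained for some branching ratio between $0.3$ and $0.9$.

The choice (\ref{bench}) has $H_R=3.5\times10^{-11}$ GeV and $p_c=1.7\times10^{12}$ GeV. It fixes only two combinations of the parameters,
\begin{equation}
y^2\eta=1.06\times10^{-34}\,{\rm GeV}^{-1}\,,\qquad M^2/\eta=9.3\times10^{36}\,{\rm GeV}^3\,.
\end{equation}
Two members of this family are listed below, with $v_{\rm ew}=174$ GeV. The last column is derived next.
\begin{center}
\begin{tabular}{c|ccccc}
 & $|\kappa_5|$ & $M$ (GeV) & $y^2$ & $y^2v_{\rm ew}^2/M$ (eV) & $\eta_\ell$ (GeV$^{-1}$)\\ \hline
I & $1$ & $6.2\times10^{8}$ & $2.6\times10^{-15}$ & $1.3\times10^{-10}$ & $2.7\times10^{-36}$\\
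II & $1.9\times10^{-6}$ & $8.4\times10^{5}$ & $1.4\times10^{-9}$ & $0.05$ & $3.4\times10^{-36}$
\end{tabular}
\end{center}
Point I has a correction of full Planck strength. The observed neutrino masses must then come from other fields, in which the correction is much weaker. At point II the singlet itself gives the atmospheric mass scale. A second singlet of comparable mass and the same $\eta$ can give the solar scale.

\medskip
\noindent{\it Induced Lorentz violation.} Loops carry the correction to the doublets. Following Refs.~\cite{mp,bp}, we take its covariant form to be irreducible,
\begin{equation}\label{C}
\eta\,C^{\mu\nu\rho}N^\dagger\sigma_\mu\partial_\nu\partial_\rho N\,,\qquad
C^{\mu\nu\rho}=n^\mu n^\nu n^\rho-\tfrac16\big(n^\mu g^{\nu\rho}+n^\nu g^{\mu\rho}+n^\rho g^{\mu\nu}\big)\,,
\end{equation}
where $n^\mu=(1,{\bf 0})$. For $k=(\omega,{\bf p})$ one has
\begin{equation}
C^{\mu\nu\rho}\sigma_\mu k_\nu k_\rho=p^2+(\omega-{\boldsymbol\sigma}\cdot{\bf p})\big(\tfrac12\omega+\tfrac56{\boldsymbol\sigma}\cdot{\bf p}\big)\,.
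\end{equation}
The last term is removed by rescaling $N$. This returns Eq.~(\ref{action}), with relative changes in $M$, $y$ and $\lambda$ of order $\eta p<10^{-6}$, so the results above are unaffected. No vector can be formed linearly from the traceless tensor $C$. The vector backgrounds behind the objection of Refs.~\cite{mocioiu,bp} are therefore not generated at first order in $\eta$.

What is generated is the same tensor structure for $\ell$ and $\Phi$. Symmetric traceless tensors are spanned by $w^\mu w^\nu w^\rho$ with $w^2=0$, so it suffices to treat this case. At large $k$ the singlet propagator $\sla k/k^2$ changes by
\begin{equation}
\eta\,(w\cdot k)^2\,\frac{2(w\cdot k)\sla k-k^2\sla w}{k^4}\,.
\end{equation}
We insert this in the one loop self-energies with external momentum $q$, and shift $k=l+\xi q$ with a Feynman parameter $\xi$. All terms containing $w^2$ drop out. The logarithmic corrections to the inverse propagators $\sla q$ and $q^2$ are
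\begin{align}
\Pi_\ell&=\frac{y_\alpha y_\beta^*L}{16\pi^2}\,\eta\,(w\cdot q)^2\sla w\int_0^1d\xi\,\big[3\xi^2(1-\xi)-\xi^2\big]\,,\\
\Pi_\Phi&=-\frac{y^2L}{16\pi^2}\,2\eta\,(w\cdot q)^3\int_0^1d\xi\,\xi^2\,,
\end{align}
where $L=\ln(\Lambda^2/M^2)$. The integrals are $-1/12$ and $1/3$. The doublets thus obey Eq.~(\ref{intro}) with
\begin{equation}\label{induced}
\eta_\ell=\frac{y^2\eta\,L}{192\pi^2}\,,\qquad \eta_\Phi=4\eta_\ell\,,
\end{equation}
for the lepton flavor along $y_\alpha$. The table uses $\Lambda=1/l_P$. The contribution of tree level mixing, $y^2\eta\,v_{\rm ew}^2/M^2$, is far smaller.

The values of $\eta_\ell$ are about $300$ times below the cosmic ray limit of $10^{-33}$ GeV$^{-1}$, and $\eta_\Phi$ is of order $10^{-35}$ GeV$^{-1}$. Observed particles have $p<p_c$ and cannot decay into $N_-$. Photons are affected only at two loops, at the level $\alpha L\eta_\ell/4\pi\sim10^{-37}$ GeV$^{-1}$, against a birefringence limit near $10^{-35}$ GeV$^{-1}$ \cite{gotz}.

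For neutrinos from pion decay, IceCube flavor data limit the $\tau\tau$ coefficient to $2\times10^{-35}$ GeV$^{-1}$ \cite{icecube}, which both points satisfy. The same analysis gives limits down to $7\times10^{-40}$ GeV$^{-1}$ if the sources emit only $\nu_\mu$ or only $\nu_e$. Such a composition, if established, would restrict the flavor direction of $y_\alpha$.

The induced effect cannot be made arbitrarily small. In the approximation of instantaneous reheating, $x_0/x_s=(T_R/T_s)^3$, and Eq.~(\ref{A}) gives
\begin{equation}
\bar\epsilon\le\min\big[1,\,3K_R\ln(T_R/T_s)\big]\le\big[3K_R\ln(T_R/T_s)\big]^{1/2}.
\end{equation}
When this is inserted in Eq.~(\ref{YB}), the ratio $T_R/m_\phi$ cancels. The observed asymmetry then requires
\begin{equation}\label{floor}
y^2\eta\ge\frac{3.7\times10^{-36}\,{\rm GeV}^{-1}}{\ln(T_R/T_s)}\,.
\end{equation}
For $T_R=5$ TeV and $L\simeq50$ this means $\eta_\ell\gtrsim10^{-38}$ GeV$^{-1}$.

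\medskip
\noindent{\it Neglected processes.} The following are order of magnitude estimates at $T\sim T_R$, each taken at the less favorable of the two points.

Thermal inverse decays are suppressed by $e^{-M/T}$, with $M/T_R>160$. The plasma can be hot enough to undo this only for $\tau\lesssim10^{-3}$, which contributes negligibly to Eq.~(\ref{main}). Scatterings with $\Delta L=2$ have the rate $m_\nu^2T^3/v_{\rm ew}^4\sim10^{-8}H$. A singlet scatters off the plasma at a rate below $y^2T^2/p\lesssim10^{-3}H$, so $N_-$ survives until it reaches threshold. The threshold is shifted by $\delta x\sim T^2/M^2$ and smeared by $\delta x\sim(Hp)^{1/2}/M$, both below $10^{-4}$.

The energetic daughters lose their energy at the rate $\alpha_W^2T(T/p)^{1/2}\sim10^{-4}$ GeV \cite{lpm}. Their Yukawa reactions, including vacuum decay into $N_-$, have rates of at most $\gamma\sim10^{-10}$ GeV. A whole shower regenerates about $y^2p_0T^2/(\alpha_W^2M^3)\lesssim10^{-3}$ singlets by inverse decay. Gravitational Cherenkov emission by $N_+$ \cite{mn} has the rate $l_P^2p^3(\eta p)^2\lesssim10^{-3}H$. All these effects are small compared with the margin in Eq.~(\ref{result}).

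\section{Conclusion}

Weave states were first applied to the matter-antimatter asymmetry through the equilibrium densities of massless fermions \cite{ls}, where the effect is of order $\eta T$. We have shown that the mass changes the problem. For a boosted Majorana fermion the correction competes with $M^2/p$ instead of $p$, and the asymmetry per decay (\ref{eps}) becomes maximal for both helicities. The observed baryon number then follows at $T_R=5$ TeV, compared with $10^{10}$ GeV in Ref.~\cite{ls} and at least $10^{12}$ GeV in Ref.~\cite{bp}. The accompanying Lorentz violation of ordinary leptons is eleven orders of magnitude below that needed in Ref.~\cite{bp}. Unlike the backgrounds of Refs.~\cite{dms,bms,majoron}, the correction need not switch off at late times.

Two features of the effective theory have been assumed and not derived from Loop Quantum Gravity. One is that the correction is confined to gauge singlets; a universal correction of Planck strength is excluded by observation, whatever the origin of the baryons. The other is its irreducible form (\ref{C}). Moreover, as in other Lorentz violating theories, power divergences can produce operators of lower dimension \cite{collins}, here at second and third order in $\eta$. With a cutoff at $10^{13}$ GeV, their coefficients at point II are negligible: $y^2\eta^2\Lambda^2/16\pi^2\sim10^{-35}$ and $y^2\eta^3\Lambda^4/16\pi^2\sim10^{-34}$ GeV. At point I the ultraviolet theory must suppress them.

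Within these assumptions the scenario can be tested. By Eqs.~(\ref{induced}) and (\ref{floor}), the same coupling which makes the baryons leaves a $CPT$ odd term in neutrino propagation, in the range which astrophysical flavor measurements have begun to explore.

\end{document}
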